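\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Failure of differentiation for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\L}aba and Pramanik constructed random Cantor measures whose dilations differentiate $L^p$, and the problem has been open for self-similar measures. We prove that a homogeneous self-similar measure whose Fourier transform does not tend to zero fails to differentiate even $L^\infty$, for every center of dilation outside a set of Hausdorff dimension zero. In fact, one Lebesgue null set carries a dilated copy of the measure around every point of the line. This applies to the middle third Cantor measure, although not to its rational centers.
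\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

Two results on dilations of Cantor sets in the line point in opposite directions:
\begin{enumerate}
\item in \cite{LP11}, {\L}aba and Pramanik construct random Cantor sets $K$ such that any measurable set containing a copy $x+tK$, $t=t(x)>0$, for every $x\in\br$ has positive measure;
\item M\'ath\'e (see \cite[Theorem 3.2]{Kel17}) constructs Cantor sets $K$ for which a null set contains such a copy for every $x$.
\end{enumerate}
Neither construction deals with self-similar sets. We show that the most familiar self-similar measures, placed in almost any position relative to the center of dilation, behave as in the second result.

The model for these questions is the spherical maximal theorem of Stein \cite{Ste76} and Bourgain \cite{Bou86}, which implies that averages over shrinking spheres recover an $L^p$ function almost everywhere when $p$ is large enough. On the line the sphere is replaced by a fractal measure.

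\begin{definition}
Let $\mu$ be a compactly supported probability measure on $\br$ and let $a\in\br$. For a bounded Borel function $f$ put
$$A^a_tf(x):=\int f(x+t(a+y))\,d\mu(y),\qquad M^af(x):=\sup_{1\le t\le2}A^a_t|f|(x).$$
These are the averages and the \emph{maximal operator} of the translate $\mu_a$ of $\mu$ by $a$. The center of dilation is the point $-a$. We say that $\mu_a$ \emph{differentiates} a class of functions if $A^a_tf\to f$ almost everywhere as $t\to0$, for each $f$ in the class.
\end{definition}

The bounds of \cite{LP11} were improved by Shmerkin and Suomala, again with a random construction.

\begin{theorem}[\cite{SS21}]
For each $s\in(1/2,1)$ there is an Ahlfors regular measure of dimension $s$ whose maximal operator is bounded on $L^2(\br)$.
\end{theorem}

\begin{definition}\label{defifs}
Let $\beta>1$, let $D\subset\br$ be finite with $0\in D$ and $\#D\ge2$, and let $(p_d)_{d\in D}$ be positive probabilities. The \emph{homogeneous self-similar measure} $\mu$ of the maps $x\mapsto(x+d)/\beta$ is the law of
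$$y=\sum_{j\ge1}d_j\beta^{-j},$$
where the digits $d_j$ are independent with law $(p_d)$. Its support is denoted by $K$. We speak of the \emph{integer case} when $\beta\in\bz$ and $D\subset\bz$. The condition $0\in D$ is only a normalization, since we consider all translates of $\mu$.
\end{definition}

\begin{definition}
Let $\beta\geq2$ be an integer. A real number has \emph{positive entropy} in base $\beta$ if the number of different blocks of $J$ consecutive digits in its fractional part grows exponentially with $J$.
\end{definition}

Much less is known for self-similar measures. Hochman \cite{Hoc17} obtained a gain in dimension for unions of copies of a Cantor set. {\L}aba \cite{Lab18} bounded the maximal operators of $\Lambda(p)$ Cantor measures, some of them self-similar, with a small loss of derivatives, and left open whether the loss can be removed. Brokering Pinilla, Iosevich and Krause \cite{BIK26} proved, for equal weights in the integer case with $D\subset\{0,\dots,\beta-1\}$ and $\beta\ge3$, that $A^0_{\beta^{-n}}f\to f$ almost everywhere for $f\in L^2_{\rm loc}$. Whether self-similar measures differentiate $L^p$ for some finite $p$ is listed as open in \cite{Lab18}, where the case of the middle third Cantor measure is traced to Aversa and Preiss. Keleti \cite[Section 3]{Kel17} raises the companion problem of deciding between (1) and (2) for a given Cantor set.

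Our purpose is to give a negative answer to the differentiation problem for every $\mu$ as in Definition \ref{defifs} whose Fourier transform does not tend to zero, and for all $a$ outside a set of dimension zero. In the integer case this decides the problem for every measure and every $a$ of positive entropy: the maximal operator is bounded on some $L^p$, $1<p<\infty$, exactly when $\mu$ is absolutely continuous. It also shows that the loss in \cite{Lab18} cannot be removed in general, and it gives self-similar sets with property (2). We do \emph{not} settle the problem for the middle third Cantor set in its usual positions, where $a$ is rational.

Two of our tools come from Dutkay, Han and Weber \cite{DHW10}. They built Bessel sequences of exponentials in $L^2(\mu)$ by selecting digit words that form a Gilbert--Varshamov code and applying Schur's test to the Gram matrix. Here the code consists of shifts of the digit sequence of $a$. It lets us choose a dilation that aligns the phases of a trigonometric sum, and Schur's test shows that the sum is then large on almost all of the dilated measure. The principle that large separated families of averages force divergence is due to Bourgain \cite{Bou88}.

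\section{Centers with Large Codes}

We write $e(x):=e^{2\pi ix}$ and $\widehat\mu(\xi):=\int e(\xi y)\,d\mu(y)$. Lebesgue measure is $|\cdot|$, and $\|x\|$ is the distance from $x$ to $\bz$. Here is the main result.

\begin{theorem}\label{thmain}
Let $\mu$ be a homogeneous self-similar measure such that $\widehat\mu$ does not tend to $0$ at infinity. For every $a$ outside a set of Hausdorff dimension zero the following hold.
\begin{enumerate}
\item[(a)] There is a $G_\delta$ set $B$ with $|B|=0$ such that, for every $x\in\br$, the set $\{t>0: A^a_t\one_B(x)=1\}$ is residual in $(0,\infty)$.
\item[(b)] There are open sets $E$ of arbitrarily small measure with
$$\limsup_{n\to\infty}A^a_{\beta^{-n}}\one_E(x)=1\qquad(x\in\br).$$
In particular $\mu_a$ does not differentiate $L^\infty$, even along the sequence $\beta^{-n}$.
\item[(c)] For no $p<\infty$ is $M^a$ of weak type $(p,p)$ on $C_c(\br)$.
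\end{enumerate}
In the integer case, either $\mu$ has a density bounded by $1$, or \textup{(a)--(c)} hold for every $a$ of positive entropy in base $\beta$.
\end{theorem}

If $\mu$ has a bounded density then $M^a$ is dominated by a multiple of the Hardy--Littlewood maximal operator, so the last assertion is the dichotomy announced above.

We need several lemmas. Independence of the digits gives
\begin{equation}\label{eqprod}
\widehat\mu(\xi)=\prod_{j\ge1}m(\xi\beta^{-j}),\qquad m(\xi):=\sum_{d\in D}p_d\,e(d\xi).
\end{equation}
The first lemma is the classical argument of Erd\H{o}s and Salem; see \cite{Sal63}.

\begin{lemma}\label{lemres}
If $\widehat\mu$ does not tend to $0$, there are $\xi>0$, $C>0$ and $0<\theta<1$ such that
\begin{equation}\label{eqres}
\|\xi d\beta^k\|\le C\theta^{|k|}\quad(d\in D,\ k\in\bz),\qquad
\kappa:=\prod_{k\in\bz}m(\xi\beta^k)\ne0 .
\end{equation}
In the integer case, either $\mu$ has a density bounded by $1$, or \eqref{eqres} holds with $\xi$ an integer.
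\end{lemma}

\begin{proof}
Choose $c>0$, $\xi_l\in[1,\beta]$ and $n_l\to\infty$ with $|\widehat\mu(\xi_l\beta^{n_l})|\ge c$ and $\xi_l\to\xi$. Since $|m|\le1$, formula \eqref{eqprod} gives $\prod_{|k|\le r}|m(\xi\beta^k)|\ge c$ for every $r$. Hence $\sum_k(1-|m(\xi\beta^k)|^2)<\infty$. As $0\in D$, we have $1-|m(\eta)|^2\ge p_0p_d(1-\cos2\pi d\eta)$, and therefore
$$\sum_{k\ge0}\|\xi d\beta^k\|^2<\infty\qquad(d\in D).$$
Pisot's theorem \cite[Chapter I]{Sal63} states that if $\beta>1$ and $\sum_{k\geq 0}\|\lambda\beta^k\|^2<\infty$ for some $\lambda\ne0$, then $\beta$ is an algebraic integer whose other conjugates lie in the open unit disc. Let $\sum_ic_iX^i$ be its minimal polynomial, and let $\varepsilon_k$ be the difference between $\xi d\beta^k$ and a nearest integer. Then $\sum_ic_i\varepsilon_{k+i}$ is an integer tending to $0$, so it vanishes for large $k$. Thus $\varepsilon_k$ is eventually a linear combination of the $k$th powers of the conjugates, and $\beta^k$ does not occur because $\varepsilon_k\to0$. This proves the bound in \eqref{eqres} for $k\ge0$, and for $k<0$ it is clear. The product therefore converges, and $|\kappa|\ge c$.

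In the integer case, if $\widehat\mu(\xi)\ne0$ for a positive integer $\xi$, then \eqref{eqres} holds with $\kappa=\widehat\mu(\xi)$. Otherwise $\mu$ reduces modulo $1$ to Lebesgue measure, so it has a density bounded by $1$.
\end{proof}

From now on $\xi$, $\theta$ and $\kappa$ are as in \eqref{eqres}, and $\xi$ is an integer in the integer case.

\begin{definition}\label{defcode}
Given $a\in\br$, define words $w_k$, $k\ge0$, with letters in $\br/\bz$ by
$$w_k(s):=\xi a\beta^{k+s}\bmod1\qquad(s=0,1,2,\dots).$$
For $\sigma>0$ and a finitely supported probability measure $\nu$ on the sites $s$, the weighted Hamming distance is
$$d_{\sigma,\nu}(k,l):=\nu\{s:\|w_k(s)-w_l(s)\|\ge\sigma\}.$$
We say that $a$ \emph{has large codes} if there are $\sigma,\alpha>0$ with the following property. For every $N$ there are a measure $\nu$ and a set $\C$ of $N$ indices such that $d_{\sigma,\nu}(k,l)\ge\alpha$ for all distinct $k,l\in\C$.
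\end{definition}

The next proof combines the Gilbert--Varshamov argument with a counting argument of Erd\H{o}s--Kahane type.

\begin{lemma}\label{lemgv}
Every $a$ outside a set of Hausdorff dimension zero has large codes. In the integer case, every $a$ of positive entropy has large codes.
\end{lemma}

\begin{proof}
Put $\sigma=1/(16\beta)$. Let $N_a(J)$ be the largest size of a set $\mathcal W$ of indices that is \emph{separated}, meaning that
$$\max_{0\le s<J}\|w_k(s)-w_l(s)\|\ge2\sigma\qquad(k,l\in\mathcal W,\ k\ne l).$$

Suppose first that $N_a(J)\ge e^{hJ}$ for some $h>0$ and infinitely many $J$. For such a $J$, take a largest separated set $\mathcal W$ and let $\nu$ be uniform on $\{0,\dots,J-1\}$. Partition $\br/\bz$ into $q>1/\sigma$ equal arcs. Fix $k\in\mathcal W$ and $0<\alpha<1$. If $l\in\mathcal W$ and $d_{\sigma,\nu}(k,l)<\alpha$, choose $\lfloor\alpha J\rfloor$ sites which include all those where $w_l$ and $w_k$ differ by at least $\sigma$. Record these sites and the arcs containing the letters of $w_l$ there. Two words with the same record differ by less than $2\sigma$ at each site $s<J$, so the record determines $l$. The number of such $l$ is thus at most
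$$\binom{J}{\lfloor\alpha J\rfloor}q^{\alpha J}\le(eq/\alpha)^{\alpha J}\le e^{hJ/2},$$
if $\alpha$ is small in terms of $h$ and $q$. Greedy selection now gives at least $e^{hJ/2}$ indices at mutual distance at least $\alpha$. Hence $a$ has large codes.

It remains to study the growth of $N_a(J)$. Induction on $n$ shows that
\begin{equation}\label{eqexp}
|u|\le\tfrac1{2\beta}\ \text{ and }\ \|u\beta^n\|\le\tfrac1{2\beta}\ \ (0\le n<J)
\quad\Longrightarrow\quad|u|\le\beta^{-J}.
\end{equation}
Fix $h>0$ and suppose that $N_a(J)<e^{hJ}$ for some $J$. By maximality, there is a family $\mathcal F$ of fewer than $e^{hJ}$ words of length $J$, with rational letters, such that the first $J$ letters of every $w_k$ are within $4\sigma$ of those of a member of $\mathcal F$. There are countably many pairs $(J,\mathcal F)$. Fix one, and let $X$ be the set of corresponding $a$ in an interval of length $1/(2\beta\xi)$. To $a\in X$ assign members of $\mathcal F$ approximating $w_0,w_J,\dots,w_{(r-1)J}$. If $a$ and $a'$ receive the same assignment, then \eqref{eqexp} gives $\xi|a-a'|\le\beta^{-rJ}$. So for every $r$ the set $X$ is covered by $e^{hrJ}$ sets of diameter at most $\beta^{-rJ}/\xi$, and $\dim_HX\le h/\log\beta$. Letting $h\to0$ proves the first assertion.

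In the integer case, suppose that $w_k$ and $w_l$ differ by less than $2\sigma$ at each site $s<J$. Apply \eqref{eqexp} to the representative in $[-1/2,1/2]$ of $\xi a(\beta^k-\beta^l)$ modulo $1$. It shows that $a\beta^k-a\beta^l$ is within $\beta^{-J}$ of $\xi^{-1}\bz$. Given $l$, this leaves at most $4\xi$ possibilities for the $J$ digits of $a$ following the $k$th place. Thus $a$ has at most $4\xi N_a(J)$ blocks of length $J$, which proves the second assertion.
\end{proof}

A large code allows us to align any given phases. The pairing argument below is adapted from Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH97}, and the reduction of the number of sites is as in Mendelson and Vershynin \cite{MV03}.

\begin{lemma}\label{lemsteer}
Suppose that $a$ has large codes, with parameters $\sigma$ and $\alpha$. There are arbitrarily large finite sets $S$ of sites, each with a finite set $\C$ of indices, such that for all complex numbers $(u_s)_{s\in S}$ of modulus one,
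\begin{equation}\label{eqsteer}
\max_{k\in\C}\Big|\sum_{s\in S}u_s\,e(w_k(s))\Big|\ge\frac\sigma4\,\#S .
\end{equation}
\end{lemma}

\begin{proof}
Take $\C$ and $\nu$ as in Definition \ref{defcode}, with $\#\C=N$ large. Draw $J=\lceil16\alpha^{-1}\log N\rceil$ independent sites from $\nu$. By Chernoff's inequality, a given pair of words from the code differs by at least $\sigma$ at fewer than $\alpha J/2$ of the draws with probability at most $e^{-\alpha J/8}\le N^{-2}$. Replacing $\nu$ by a suitable empirical measure, we may thus assume that $\nu$ has at most $J$ atoms and that the mutual distances in $\C$ are at least $\alpha/2$.

Partition $\br/\bz$ into $q\ge13/\sigma$ equal arcs. A \emph{pattern} is a set $S$ of atoms of $\nu$ together with, for each $s\in S$, an ordered pair of arcs $(P_s,Q_s)$ whose midpoints are at distance at least $\sigma/2$. A subset of $\C$ \emph{shatters} the pattern if, for every choice of $R_s\in\{P_s,Q_s\}$, it contains an index $k$ with $w_k(s)\in R_s$ for all $s\in S$.

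Put $\Lambda=\lceil6q^2/\alpha\rceil$. We claim that a subset of $\C$ with at least $\Lambda^r$ elements shatters at least $2^r$ patterns. For $r=0$ use the empty pattern. For $r\ge1$, form at least $\Lambda^r/3$ disjoint ordered pairs from the subset. Averaging over $\nu$, we find a site $s$ at which the two words differ by at least $\sigma$ for at least $\alpha\Lambda^r/6$ of the pairs. For at least $\Lambda^{r-1}$ of these, the two letters lie in the same ordered pair of arcs $(P,Q)$, whose midpoints are at distance at least $\sigma-1/q\geq\sigma/2$. The first members of these pairs shatter at least $2^{r-1}$ patterns, and so do the second members. None of these patterns involves $s$. A pattern shattered by both families yields a further pattern shattered by their union, obtained by adding $s$ with the pair $(P,Q)$. The claim follows.

Thus $\C$ shatters at least $2^{\lfloor\log N/\log\Lambda\rfloor}$ patterns, which grows like a power of $N$. The number of patterns with at most $n$ sites is at most $(1+Jq^2)^n$, which for fixed $n$ grows like a power of $\log N$. Hence, when $N$ is large, $\C$ shatters a pattern with $\#S$ as large as we please.

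Let $z_s,z_s'$ be the values of $e(\cdot)$ at the midpoints of $P_s,Q_s$. Then $|z_s-z_s'|\ge2\sigma$. Either the real parts or the imaginary parts of the numbers $u_s(z_s-z'_s)$ have absolute values adding up to at least $\sigma\#S$. So there are two opposite selections $\zeta_s\in\{z_s,z_s'\}$ for which the sums $\sum_su_s\zeta_s$ differ by at least $\sigma\#S$. One of these sums has modulus at least $\sigma\#S/2$. Some $k\in\C$ realizes that selection, with $|e(w_k(s))-\zeta_s|\le\pi/q\le\sigma/4$ for all $s\in S$. This gives \eqref{eqsteer}.
\end{proof}

The next lemma is the Bessel estimate. Put $Z_n(y):=e(\xi\beta^ny)$.

\begin{lemma}\label{lemgram}
There is a constant $C_1$, depending only on $\mu$ and $\xi$, with the following property. Let $\iota\in\{0,1\}$, $S\subset\{0,\dots,J-1\}$, $k\ge0$ and $M>k+2J$ be given, and put $W_s:=Z_{M+s}^{\iota}Z_{k+s}$. If $|c_s|=1$ for $s\in S$, then
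$$\Big\|\sum_{s\in S}c_sW_s-\kappa^{1+\iota}\sum_{s\in S}c_s\Big\|_{L^2(\mu)}\le C_1\sqrt{\#S}.$$
\end{lemma}

\begin{proof}
Regard $Z_n=\prod_{j\ge1}e(\xi d_j\beta^{n-j})$ as a function of the independent digits. By \eqref{eqres}, keeping only the factors with $|j-n|\le r$ changes $Z_n$ by $O(\theta^r)$, uniformly. We call this truncation at radius $r$. Also
$$\be Z_n=\prod_{i<n}m(\xi\beta^i)=\kappa+O(\theta^n).$$
After truncation at radius $J$, the variables $Z_{M+s}$ and $Z_{k+s}$ depend on disjoint sets of digits. Hence
\begin{equation}\label{eqmean}
\be W_s=\kappa^{1+\iota}+O(\theta^s)\qquad(s\in S).
\end{equation}
For $s\ne s'$, each of $M+s$, $k+s$ is at distance at least $|s-s'|$ from each of $M+s'$, $k+s'$. Truncation at radius $\lfloor(|s-s'|-1)/2\rfloor$ therefore makes $W_s$ and $W_{s'}$ independent. It follows that the Gram matrix of the functions $W_s-\be W_s$ has entries $O(\theta^{|s-s'|/2})$. By Schur's test its norm is bounded by a constant, so these functions form a Bessel sequence in $L^2(\mu)$ with a uniform bound. The errors in \eqref{eqmean} add up to $O(1)$, and the lemma follows.
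\end{proof}

\begin{lemma}\label{lemcomp}
Suppose that $a$ has large codes. Let $\iota\in\{0,1\}$ and $t_0,L,\varepsilon>0$. There is an open set $E$ with $|E|<\varepsilon$ such that for every $x\in[-L,L]$ there is an integer $n>1/\varepsilon$ for which
$$A^a_t\one_E(x)>1-\varepsilon,\qquad t=t_0(\iota+\beta^{-n}).$$
\end{lemma}

\begin{proof}
Let $I$ be a bounded open interval containing $x+t(a+K)$ for all $|x|\le L$ and $0<t\le2t_0$. Put $\rho=\sigma|\kappa|^2/8$. Take $S$ and $\C$ from Lemma \ref{lemsteer} with
$$\#S>\frac{\max(2|I|,C_1^2)}{\rho^2\varepsilon},$$
and take $J>\max S$. For a large integer $M$ define
$$\lambda_s:=\frac{\xi\beta^{M+s}}{t_0},\qquad F(z):=\sum_{s\in S}e(\lambda_sz),\qquad E:=\{z\in I:|F(z)|>\rho\,\#S\}.$$
The differences $\lambda_s-\lambda_{s'}$, $s\neq s'$, tend to infinity in absolute value with $M$. We may therefore choose $M$ so that $\int_I|F|^2\le2|I|\#S$, and also $M-k>\max(2J,1/\varepsilon)$ for all $k\in\C$. Chebyshev's inequality gives $|E|<\varepsilon$.

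Fix $x\in[-L,L]$. For $k\in\C$ let $n=M-k$ and $t=t_0(\iota+\beta^{-n})$. Then $\lambda_st=\iota\xi\beta^{M+s}+\xi\beta^{k+s}$, and so
$$F(x+t(a+y))=\sum_{s\in S}u_s\,e(w_k(s))\,W_s(y),\qquad u_s:=e(\lambda_sx+\iota\xi\beta^{M+s}a).$$
The numbers $u_s$ do not depend on $k$. Choose $k$ attaining the maximum in \eqref{eqsteer}. By Lemma \ref{lemgram}, the function $y\mapsto F(x+t(a+y))$ is within $C_1\sqrt{\#S}$ in $L^2(\mu)$ of a constant of modulus at least $2\rho\,\#S$. Hence
$$\mu\{y:x+t(a+y)\notin E\}\le\frac{C_1^2}{\rho^2\,\#S}<\varepsilon.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By Lemmas \ref{lemres} and \ref{lemgv}, it suffices to deduce (a)--(c) from the conclusion of Lemma \ref{lemcomp}. We need that conclusion only for rational $t_0,L,\varepsilon$.

For (a) we use Baire category, as is done for related problems in \cite{CCHK18}. Enumerate the positive rationals as $t_1,t_2,\dots$. Let $E_{j,l}$ be given by Lemma \ref{lemcomp} with $\iota=1$, $t_0=t_l$, $L=j$ and $\varepsilon=2^{-j-l}$. Put
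$$U_j:=\bigcup_{l\ge1}E_{j,l},\qquad B:=\bigcap_{i\ge1}\bigcup_{j\ge i}U_j .$$
Then $|U_j|\le2^{-j}$, so $B$ is a null $G_\delta$ set. Fix $x$, and for $j\ge|x|$ let
$$G_j:=\{t>0:A^a_t\one_{U_j}(x)>1-2^{-j}\}.$$
This set is open by Fatou's lemma, because $U_j$ is open. It is dense, since for every $l$ it contains a point within $t_l\beta^{-2^l}$ of $t_l$. If $t$ lies in all these $G_j$, then for every $i$ the set $\bigcup_{j\ge i}U_j$ contains $x+t(a+y)$ for $\mu$-almost every $y$. Thus $A^a_t\one_B(x)=1$.

For (b), fix a rational $\eta>0$. Let $E$ be the union over $j\ge1$ of the sets given by Lemma \ref{lemcomp} with $\iota=0$, $t_0=1$, $L=j$ and $\varepsilon=\eta2^{-j}$. Then $|E|\le\eta$, and the upper limit in (b) equals $1$ at every point. In particular the averages of $\one_E$ do not converge to $\one_E$ at any point outside $E$.

For (c), take $E$ from Lemma \ref{lemcomp} with $\iota=t_0=L=1$ and $\varepsilon<1/2$. Choose nonnegative $f_j\in C_c(\br)$ increasing to $\one_E$. The open sets $\{M^af_j>1/2\}$ increase and cover $[-1,1]$, so one of them contains $[-1,1]$. Since $\int f_j^p\le\varepsilon$ and $\varepsilon$ is arbitrarily small, no weak type inequality holds.
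\end{proof}

For thin Cantor sets the null set can be made to contain whole copies of $K$. This decides Keleti's problem for those sets in almost every position.

\begin{theorem}\label{thset}
In the integer case, assume that $|K+K|=0$ and that every finite block of digits occurs in the base $\beta$ expansion of $a$. Then there is a null $G_\delta$ set $B$ such that, for every $x\in\br$, we have $x+t(a+K)\subset B$ for a residual set of $t>0$.
\end{theorem}

\begin{proof}
Given $t_0,L,\varepsilon$, let $I$ be as in the proof of Lemma \ref{lemcomp}. Since $K+K$ is compact and null, there is $\eta>0$ such that the $2\eta$-neighborhood $V$ of $K+K+\bz$ satisfies $|V\cap[0,1]|<\varepsilon/(|I|+1)$. Choose a finite set $\C$ such that $\{a\beta^k:k\in\C\}$ is $\eta$-dense modulo $1$. Take an integer $M>\max\C+1/\varepsilon$ with $\lambda:=\beta^M/t_0\ge1$. The open set $E:=\{z\in I:\lambda z\in V\}$ has measure less than $\varepsilon$.

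For $|x|\le L$ choose $k\in\C$ with $\|\lambda x+a\beta^M+a\beta^k\|\le\eta$, and put $t=t_0(1+\beta^{k-M})$. For $y\in K$,
$$\lambda(x+t(a+y))=(\lambda x+a\beta^M+a\beta^k)+\beta^My+\beta^ky\in V,$$
because $\beta^jK\subset K+\bz$ for all $j\geq0$. Thus $x+t(a+K)\subset E$. Containment of this compact set in an open set is an open condition on $t$, so the proof of Theorem \ref{thmain}(a) applies with containment in place of the inequality defining $G_j$.
\end{proof}

The hypothesis on $K$ holds whenever $\dim_HK<1/2$. It also holds for the quarter Cantor set, with $\beta=4$ and $D=\{0,2\}$, since $D+D$ has three elements.

Failure is also typical in the sense of category, with the center of dilation at the origin.

\begin{theorem}\label{thgen}
Fix integers $2\le N<\beta$ and positive probabilities $p_1,\dots,p_N$. For a residual set of $\mathbf d=(d_1,\dots,d_N)\in\br^N$, the invariant measure of the maps $x\mapsto(x+d_i)/\beta$ satisfies \textup{(a)--(c)} of Theorem \ref{thmain} with $a=0$.
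\end{theorem}

\begin{proof}
Fix $\iota$ and rational $t_0,L,\varepsilon$. Let $O$ be the set of $\mathbf d$ whose invariant measure satisfies the conclusion of Lemma \ref{lemcomp} with $a=0$. For an open set $E$ and fixed $t$, the average $A^0_t\one_E(x)$ is lower semicontinuous in $(x,\mathbf d)$ by Fatou's lemma. Compactness of $[-L,L]$ then shows that $O$ is open.

Let $r_1=0,r_2,\dots,r_N$ be distinct rationals, and let $\mu$ be the measure with these digits. It is a dilate of a measure with integer digits, and it is singular because $N<\beta$. By Lemma \ref{lemres}, $\widehat\mu$ does not tend to $0$. The digits $d_i=r_i+(\beta-1)a$ generate $\mu_a$, so by Lemmas \ref{lemgv} and \ref{lemcomp} they belong to $O$ for a dense set of $a$. Hence $O$ is dense. Intersect the countably many sets $O$ and repeat the proof of Theorem \ref{thmain}.
\end{proof}

\begin{remark}
For $N\ge3$, the typical measure in Theorem \ref{thgen} has Fourier transform tending to $0$. Indeed, \eqref{eqres} with an integer $\beta$ would force all the numbers $\xi(d_i-d_1)$ to be rational, and this happens only for a meagre set of $\mathbf d$. So decay of the Fourier transform, without a rate, does not ensure differentiation even for self-similar measures.
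\end{remark}

\begin{remark}
The $\Lambda(p)$ Cantor measures of \cite{Lab18} may use a different digit set at each level. Let $D$ be a $\Lambda(p)$ digit set containing $0$ such that $D$ and $D+1$ are both admissible there, and use $D+\epsilon_j$ at level $j$, where $(\epsilon_j)$ contains every finite block of zeros and ones. The resulting measure is $\mu_a$ with $a=1+\sum_j\epsilon_j\beta^{-j}$, which has positive entropy. Its maximal operator is therefore unbounded on every $L^q$, $q<\infty$, and the loss of derivatives in \cite{Lab18} cannot be removed for that class.
\end{remark}

We end with the middle third Cantor measure, for which $\beta=3$, $D=\{0,2\}$, $p_0=p_2=1/2$, and we may take $\xi=1$. Conclusions (a)--(c) hold for every $a$ that is normal in base $3$, such as the ternary Champernowne number. They also hold for some $a$ of zero entropy. Let $a$ have the Thue--Morse sequence of zeros and ones as its ternary digits. The correlation coefficients of the associated sequence of signs satisfy $\gamma(0)=1$, $\gamma(2k)=\gamma(k)$ and $\gamma(2k+1)=-(\gamma(k)+\gamma(k+1))/2$, so $|\gamma(k)|\le1/3$ for $k\ge1$. Two distinct shifts thus disagree on a set of density at least $1/3$, and $a$ has large codes with $\sigma=1/6$ and $\alpha=1/4$.

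Some exceptional set is unavoidable, since (b) is false for $a=0$ by \cite{BIK26}. For rational $a$ there are only finitely many words $w_k$, and the boundedness of $M^a$ remains open. However, the $L^p$ norm of $M^a$ is lower semicontinuous in $a$ and infinite on a dense set, so it is unbounded over the rationals in any interval. A positive solution for the classical positions must therefore use the arithmetic of the center of dilation.

\begin{thebibliography}{CCHK18}

\bibitem[ABCH97]{ABCH97} N. Alon, S. Ben-David, N. Cesa-Bianchi and D. Haussler, \emph{Scale-sensitive dimensions, uniform convergence, and learnability}, J. ACM 44 (1997).

\bibitem[BIK26]{BIK26} F. Brokering Pinilla, A. Iosevich and B. Krause, \emph{Pointwise convergence of ergodic averages along integer Cantor sets}, arXiv:2607.16064.

\bibitem[Bou86]{Bou86} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986).

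\bibitem[Bou88]{Bou88} J. Bourgain, \emph{Almost sure convergence and bounded entropy}, Israel J. Math. 63 (1988).

\bibitem[CCHK18]{CCHK18} A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti, \emph{Small unions of affine subspaces and skeletons via Baire category}, Adv. Math. 328 (2018).

\bibitem[DHW10]{DHW10} D. E. Dutkay, D. Han and E. Weber, \emph{Bessel sequences of exponentials on fractal measures}, arXiv preprint, 2010.

\bibitem[Hoc17]{Hoc17} M. Hochman, \emph{Some problems on the boundary of fractal geometry and additive combinatorics}, in Recent Developments in Fractals and Related Fields, Birkh\"auser, 2017.

\bibitem[Kel17]{Kel17} T. Keleti, \emph{Small union with large set of centers}, arXiv:1701.02762.

\bibitem[{\L}ab18]{Lab18} I. {\L}aba, \emph{Maximal operators and decoupling for $\Lambda(p)$ Cantor measures}, arXiv:1808.05657.

\bibitem[{\L}P11]{LP11} I. {\L}aba and M. Pramanik, \emph{Maximal operators and differentiation theorems for sparse sets}, Duke Math. J. 158 (2011), 347--411.

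\bibitem[MV03]{MV03} S. Mendelson and R. Vershynin, \emph{Entropy and the combinatorial dimension}, Invent. Math. 152 (2003).

\bibitem[Sal63]{Sal63} R. Salem, \emph{Algebraic Numbers and Fourier Analysis}, Heath, Boston, 1963.

\bibitem[SS21]{SS21} P. Shmerkin and V. Suomala, \emph{New bounds on Cantor maximal operators}, arXiv:2106.14818.

\bibitem[Ste76]{Ste76} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976).

\end{thebibliography}

\end{document}
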